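\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Guaranteed Feedback Splitting of Linear Ion Crystals\\ in Unknown Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that camera feedback on a single voltage can learn to split a linear ion
crystal of any size at any prescribed bond, without a model of the trap. If the
ions stay within a length $L$, every partition occupies an interval of bias force
of width at least $8e^2/(4\pi\epsilon_0L^2)$, whatever the shape of the potential.
The constant 8 is optimal for every ion number and partition. Thermal errors fall
off as a Gaussian inside this interval, on a scale independent of ion number and
ramp duration, and bisection finds the interval in logarithmically many runs. The
results hold for overdamped or sufficiently fast ramps and in thermal equilibrium.
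The width bound also holds for adiabatic runs without jumps, at arbitrary masses
and damping. For a quartic trap it extends the known two-ion tolerance law to
crystals of any size.
\end{abstract}

\section{Introduction}
Quantum processors based on segmented ion traps divide and rejoin ion crystals
many times during a computation. The axial confinement is weak at the moment of
division, so a small stray field can send an ion to the wrong side. Working with
long crystals requires knowing how large a field is tolerable and how quickly the
right voltages can be found.

Eble \emph{et al.}~\cite{Eble} showed that camera feedback can replace a model of
the electrodes. They split crystals of two to four ions, reported a splitting
success of 95\%, and replayed the learned voltage ramps. Other experiments found
that the number of ions on one side is a staircase function of a bias voltage, for
up to three ions~\cite{Rowe}, for nine ions~\cite{Bowler} and for mixed
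species~\cite{Lancellotti}. Splitting is now used to sort chains of 23
ions~\cite{Wang}. Theory has concentrated on low motional excitation of small
crystals in known potentials~\cite{Sutherland,Guglielmo}. The closest result to
ours is due to Kaufmann \emph{et al.}~\cite{Kaufmann}. For two ions with potential
energy $\beta z^4+\alpha z^2$, a scaling argument and a numerical prefactor give a
tolerable force of $\pm1.06\,(\kappa^3\beta^2)^{1/5}$, where
$\kappa=e^2/4\pi\epsilon_0$. We know of no proved tolerance for longer crystals or
for unknown potentials.

Our approach compares two runs of the same ramp, so that the unknown potential
cancels. In the three regimes defined below, this shows that no step of the
staircase is narrower than
\begin{equation}
\Delta=\frac{8\kappa}{L^2},
\label{Delta}
\end{equation}
where $L$ is the length of a window containing the ions. The bound can be read
from the camera's field of view. It supplies model-free splitting with a
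guaranteed tolerance, error probability and learning time for every ion number.
The work is analytical; we report no experiment or simulation.

Order-preserving motion is known from charge-density waves as the no-passing
rule~\cite{Middleton}, and was extended to strongly damped chains with inertia by
Baesens and MacKay~\cite{Baesens}. Comparing a chain with an index-shifted copy is
a standard tool for Frenkel--Kontorova chains~\cite{Aubry,Floria}, and the
staircase is a classical form of Coulomb blockade. Our new step is to use the two
end ions that a shift leaves unpaired in a finite crystal. Their forces give the
margin (\ref{Delta}). Noise is treated with the inequalities of Borell~\cite{Borell}
and of Holley and Preston~\cite{Preston}.

Section~\ref{model} describes the model. Two crystals are compared in
section~\ref{compare}, and thermal fluctuations are bounded in
section~\ref{thermal}. Section~\ref{plateau} gives the main result, its optimality
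and the quartic trap. The feedback protocol follows in section~\ref{feedback}, and
we close with the limits of the method.

\section{Model of the trap and the crystal}\label{model}
We consider $N$ classical ions at axial positions $x_1<\dots<x_N$, obeying
\begin{gather}
m\ddot x_i+\gamma\dot x_i=f(x_i,t)+F\,g(x_i,t)+C_i(x)+\xi_i
+\sqrt{2\gamma k_BT}\,\dot W_i ,\label{motion}\\
C_i(x)=\sum_{j<i}\frac{\kappa}{(x_i-x_j)^2}-\sum_{j>i}\frac{\kappa}{(x_j-x_i)^2}.
\nonumber
\end{gather}
The $W_i$ are independent Wiener processes. The force $f$ contains the voltage
ramp and all reproducible stray fields. The bias $F\in[F_-,F_+]$ is proportional
to the voltage on one control segment, whose field profile is $g$. Both $f$ and $g$
are unknown. They are smooth in position, piecewise continuous in time, and satisfy
\begin{equation}
0<\rho\le g\le1,\qquad -\partial_z(f+Fg)\le K .
\label{bounds}
\end{equation}
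The number, height and position of the barriers are unrestricted. The forces
$\xi_i(x_i,t)$ describe drifts after calibration and obey
$|\xi_i|\le\rho\varepsilon$. They vanish unless a run is called perturbed.

A run starts at rest, in the equilibrium of a well with positive curvature. At
time $\tau$ the camera counts the number $n$ of ions to the right of a point $z_c$.
The aim is $n=k$ for a given $1\le k\le N-1$. One may take for $\tau$ any time
after which no ion crosses $z_c$, so later transport of the fragments plays no
role. We fix a window of length $L$, which may move in time, and distinguish three
cases. Each specifies which runs we call \emph{regular}.

\paragraph{Case A, ramps without ringing:}
A run is regular if the ions stay in the window and their distances stay at least
$d$. With $\Lambda=K+5\kappa/d^3+2\Delta/L$ we require
\begin{equation}
\gamma^2\ge4m\Lambda\qquad\text{or}\qquad\tau<\frac{\pi}{2}\sqrt{m/\Lambda}.
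\label{noring}
\end{equation}
The overdamped limit $m=0$, $\gamma>0$ is included. It needs no condition on the
distances, since any two collision-free runs admit some $d>0$.

\paragraph{Case B, thermal equilibrium:}
At time $\tau$ the positions have the Boltzmann distribution at $T>0$, in a
potential growing faster than $|z|$. Masses and friction are arbitrary and may
differ between ions. A run is regular if the ions lie in the window at time $\tau$.

\paragraph{Case C, adiabatic ramps:}
Here $T=0$ and the ramp is infinitely slow. Masses and friction are again
arbitrary. A run is regular if the crystal follows a continuous curve of equilibria
inside the window, that is, if it makes no jump.

\medskip
In cases A and C, the bounds (\ref{bounds}) are needed only inside the window. We
write $P^{\rm r}_F(\cdot)$ for the probability that a run at bias $F$ is regular
and has the indicated count, and $\Phi$ for the standard normal distribution
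function.

\section{Comparison of two ion crystals}\label{compare}
Let $u$ and $v$ be ordered configurations with equally many ions, and let $w=u-v$.
The mean value theorem, applied to each pair, gives
\begin{equation}
C_i(u)-C_i(v)=(\mathcal Lw)_i:=\sum_{j\ne i}c_{ij}(w_j-w_i),\qquad
c_{ij}=\frac{2\kappa}{r_{ij}^3}>0,
\label{linear}
\end{equation}
where $r_{ij}$ lies between $|u_i-u_j|$ and $|v_i-v_j|$. If all distances are at
least $d$, then $\sum_jc_{ij}\le4\zeta(3)\kappa/d^3<5\kappa/d^3$. Likewise, the
external forces at $u_i$ and $v_i$, taken at the same bias, differ by $-K_iw_i$.
Here $K_i\le K$, and $K_i>0$ in the initial well.

\paragraph{No-passing rule:}
Our comparisons will take the form
\begin{equation}
m\ddot w_i+\gamma\dot w_i\ge-\lambda_iw_i+(\mathcal Lw)_i,\qquad
K_i\le\lambda_i\le K+2\Delta/L .
\label{ineq}
\end{equation}
At $t=0$ the same inequality holds with zero on the left, and $m\dot w(0)=0$,
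because both crystals rest in equilibrium. We show that, for regular runs in
case~A, this implies $w\ge0$ on $[0,\tau]$.

If the smallest $w_i(0)$ were negative, the right side of (\ref{ineq}) would be
positive at that index. Hence $w(0)\ge0$. Let $h$ solve
$m\ddot h+\gamma\dot h+\Lambda h=0$ with $h(0)=1$ and $m\dot h(0)=0$. Either
condition in (\ref{noring}) makes $h$ positive on $[0,\tau]$. Adding $\Lambda w_i$
to (\ref{ineq}) turns its right side into $(Aw)_i$, where the matrix $A(t)$ has
bounded nonnegative entries. For $m>0$, the quotient $\chi=w/h$ therefore satisfies
\[
\frac{d}{dt}\left(m\,e^{\gamma t/m}h^2\dot\chi_i\right)
\ge e^{\gamma t/m}h^2(A\chi)_i\ge-\text{const}\cdot\mu(t),\qquad
\mu=\max_i\max(-\chi_i,0).
\]
Two integrations give $\mu(t)\le\text{const}\int_0^t\mu$, so $\mu=0$ by Gronwall's
inequality. For $m=0$ we have $\gamma\dot\chi\ge A\chi$, and one integration
suffices.

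\paragraph{Shift by one ion:}
Take a run $x$ at bias $F$ and a run $y$ at bias $F+D$, with $D\le\Delta$. We drive
$y_i$ with the noise $W_{i+1}$ and $y_N$ with $W_1$. This leaves the statistics of
each run unchanged. Put
\[
w_i=x_{i+1}-y_i,\qquad i=1,\dots,N-1 .
\]
Equation (\ref{linear}) applies to $(x_2,\dots,x_N)$ and $(y_1,\dots,y_{N-1})$. The
noise cancels, and the unpaired ions $x_1$ and $y_N$ leave two extra terms:
\begin{equation}
m\ddot w_i+\gamma\dot w_i=-K_iw_i+(\mathcal Lw)_i
+\frac{\kappa}{(x_{i+1}-x_1)^2}+\frac{\kappa}{(y_N-y_i)^2}-D\,g(y_i,t).
\label{shift}
\end{equation}
If both runs are regular, the two distances in (\ref{shift}) add up to
$y_N-x_1+w_i\le L+w_i$. Using the convexity of $r^{-2}$ twice, we find
\begin{equation}
\frac{\kappa}{(x_{i+1}-x_1)^2}+\frac{\kappa}{(y_N-y_i)^2}
\ge\frac{8\kappa}{(L+w_i)^2}\ge\Delta-\frac{2\Delta}{L}\,w_i .
\label{margin}
\end{equation}
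Thus (\ref{ineq}) holds with $\lambda_i=K_i+2\Delta/L$ and an additional term
$\Delta-Dg\ge0$ on the right. In case~A it follows that $y_i\le x_{i+1}$
throughout, so the count of $y$ exceeds that of $x$ by at most one. The events
``$x$ is regular with $n<k$'' and ``$y$ is regular with $n>k$'' are then disjoint:
\begin{equation}
P^{\rm r}_F(n<k)+P^{\rm r}_{F+D}(n>k)\le1\qquad\text{for }D\le\Delta .
\label{spacing}
\end{equation}

\paragraph{Adiabatic ramps:}
In case C the left side of (\ref{shift}) vanishes. For $D<\Delta$ the term
$\Delta-Dg$ is strictly positive. The argument at the smallest component then gives
$w(0)>0$. At a first zero of some $w_i$ we would have $(\mathcal Lw)_i\ge0$, and the
right side of (\ref{shift}) would be positive. Hence $y_i<x_{i+1}$ throughout. For
$D>0$, the same reasoning applies to $w=y-x$, with $Dg$ as the positive term, and
gives $y_i>x_i$.

\paragraph{Thermal equilibrium:}
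We use the Holley--Preston inequality~\cite{Preston}. Suppose that two probability
densities on $\mathbb R^{N-1}$ satisfy
\begin{equation}
p(u\wedge v)\,q(u\vee v)\ge p(u)\,q(v)\qquad\text{for all }u,v,
\label{holley}
\end{equation}
where $\wedge$ and $\vee$ are the componentwise minimum and maximum. Then every
increasing event is at least as likely under $q$ as under $p$.

Condition both runs on being regular, and fix $x_1$ and $y_N$. Let $p$ be the
density of $u=(y_1,\dots,y_{N-1})$ and $q$ that of $v=(x_2,\dots,x_N)$. Both are
Boltzmann densities with Coulomb interaction. If $V_F$ denotes the trap potential
at bias $F$, their one-ion potentials are
\[
U_p(z)=V_{F+D}(z)+\frac{\kappa}{y_N-z},\qquad U_q(z)=V_F(z)+\frac{\kappa}{z-x_1}.
\]
If $p(u)q(v)>0$, then $u\wedge v$ is allowed for $p$ and $u\vee v$ is allowed for
$q$. For each pair of indices, this rearrangement preserves the sum of the two
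distances and does not increase the modulus of their difference. By convexity of
$1/r$, it does not raise the interaction energy. It exchanges $u_i$ and $v_i$ only
when $x_1<v_i<u_i<y_N$, and between $x_1$ and $y_N$ we have
\[
(U_p-U_q)'=\frac{\kappa}{(y_N-z)^2}+\frac{\kappa}{(z-x_1)^2}-Dg\ge\Delta-Dg\ge0 .
\]
So it does not raise the one-ion energy either, which proves (\ref{holley}). The
event $y_{N-k}>z_c$ is therefore at most as likely as $x_{N-k+1}>z_c$. Averaging
over $x_1$ and $y_N$ gives (\ref{spacing}) for the probabilities conditioned on
regularity. These are at least as large as $P^{\rm r}$, so (\ref{spacing}) holds in
case~B.

\section{Thermal fluctuations of the ion number}\label{thermal}
Inequality (\ref{spacing}) keeps the edges of the staircase apart. We now show that
noise rounds each edge at most on the scale
\begin{equation}
\sigma=\frac{\sqrt{Kk_BT}}{\rho}.
\label{sigma}
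\end{equation}

Consider case A. Let $x$ be a run at bias $F$ with noise $W$, and $y$ a run at bias
$F+D$ with noise $W+\psi$, where
\[
D=\varepsilon+r\sigma,\qquad r\ge0,\qquad\psi(0)=0,\qquad
\int_0^\tau|\dot\psi|^2dt\le r^2 .
\]
Here $|\cdot|$ is the Euclidean norm over all ions. One of the two runs may be
perturbed. Define a common displacement $s(t)$ by
\[
m\ddot s+\gamma\dot s+Ks=\rho(D-\varepsilon)-\sqrt{2\gamma k_BT}\,|\dot\psi|,
\qquad s(0)=\frac{\rho(D-\varepsilon)}{K},\quad m\dot s(0)=0 .
\]
For $\gamma>0$, the Green function $G$ of this oscillator obeys
\[
\int_0^\infty G^2dt=\frac1{2\pi}\int_{-\infty}^{\infty}
\frac{d\omega}{(K-m\omega^2)^2+\gamma^2\omega^2}=\frac1{2\gamma K}.
\]
The Cauchy--Schwarz inequality then gives
$s(t)\ge\rho(D-\varepsilon)/K-r\sqrt{k_BT/K}=0$. For $\gamma=0$, $s$ is a
nonnegative constant. A common displacement does not change the Coulomb forces, so
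$w_i=y_i-x_i-s$ satisfies
\begin{align*}
m\ddot w_i+\gamma\dot w_i={}&-K_iw_i+(\mathcal Lw)_i+(K-K_i)\,s\\
&+\bigl[Dg\pm\xi_i-\rho(D-\varepsilon)\bigr]
+\sqrt{2\gamma k_BT}\,\bigl(\dot\psi_i+|\dot\psi|\bigr).
\end{align*}
The last three terms are nonnegative. The initial force balance is the same
equation with zero on the left and without the last term. If both runs are regular,
the no-passing rule gives $y_i\ge x_i$. At $T=0$ this argument applies to every
$D\ge\varepsilon$, and the count is monotone in the bias.

Fix a number $j$. Let $S$ be the set of noise paths for which $x$ is regular with
$n\ge j$, and $S'$ the set for which $y$ is regular with $n<j$. We have shown that
$S'$ is disjoint from $S+B_r$, where $B_r$ is the set of admitted paths $\psi$.
Borell's inequality~\cite{Borell} states that if a Borel set $S$ has Wiener measure
at least $\Phi(-u)$, then $S+B_r$ has inner measure at least $\Phi(r-u)$. Since
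$B_r=-B_r$, the roles of $S$ and $S'$ can be exchanged. Therefore
\begin{equation}
\begin{gathered}
\text{if one of }P^{\rm r}_F(n\ge j)\text{ and }
P^{\rm r}_{F+\varepsilon+r\sigma}(n<j)\text{ is at least }\Phi(-u),\\
\text{then the other is at most }\Phi(u-r).
\end{gathered}
\label{edge}
\end{equation}
Neither $N$ nor $\tau$ enters this bound.

For case B we use auxiliary runs with $m=0$. They start in a harmonic well of
curvature $K$ with $g=1$, switch to the final potential, and wait. The total energy
$E$ has drift proportional to $k_BT\,\nabla^2E-|\nabla E|^2$. This is bounded
above: at smallest distance $d_0$, the squared Coulomb forces contribute at most
$-\text{const}/d_0^4$, while by (\ref{bounds}) the remaining terms are at most
$\text{const}\,(1+d_0^{-3})$. A bounded perturbation, which in case~B is a static
field, adds at most $|\nabla E|^2/2+\text{const}$. Thus the ions neither collide
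nor escape, and this nondegenerate diffusion converges to its Boltzmann
distribution. For $m=0$, the derivation of (\ref{edge}) used neither the window nor
a minimal distance, so it holds with all runs counted as regular. Letting the
waiting time tend to infinity gives (\ref{edge}) for the Boltzmann probabilities,
and hence also for the smaller probabilities $P^{\rm r}$.

\section{Plateau width determination}\label{plateau}
In cases A and B, assume that each run is regular with probability at least
$1-\eta$, where $\eta<1/2$. Assume also that the bias range brackets the target:
$P^{\rm r}_{F_-}(n<k)>1/2$ and $P^{\rm r}_{F_+}(n>k)>1/2$. We define the edges of
the plateau from unperturbed runs,
\[
a=\sup\{F:P^{\rm r}_F(n<k)>\tfrac12\},\qquad
b=\inf\{F:P^{\rm r}_F(n>k)>\tfrac12\}.
\]
By (\ref{spacing}), each member of the second set exceeds each member of the first
by more than $\Delta$. Hence $b-a\ge\Delta$.

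For $F_0>a$ we have $P^{\rm r}_{F_0}(n\ge k)\ge1/2-\eta=:\Phi(-u)$. We apply
(\ref{edge}) and let $F_0$ decrease to $a$. Any interval of length $u$ has Gaussian
weight at most $2[\Phi(u/2)-1/2]\le2\eta$. For a possibly perturbed run this gives
\begin{equation}
P^{\rm r}_F(n<k)\le\Phi\!\left(-\frac{F-a-\varepsilon}{\sigma}\right)+2\eta
\qquad(F>a+\varepsilon).
\label{inside}
\end{equation}
There are also biases $F_0\le a$ arbitrarily close to $a$ with
$P^{\rm r}_{F_0}(n<k)>1/2$. For an unperturbed run, (\ref{edge}) then gives
\begin{equation}
P^{\rm r}_F(n\ge k)\le\Phi\!\left(-\frac{a-F}{\sigma}\right)\qquad(F<a).
\label{outside}
\end{equation}
The mirror images of (\ref{inside}) and (\ref{outside}) hold at $b$. At $T=0$ they
follow from monotonicity, with all $\Phi$ terms replaced by zero. Adding the
probability of an irregular run, and recalling the adiabatic comparison of
section~\ref{compare}, we have proved the following.

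\paragraph{Main result:}
\emph{In cases A and B, under the assumptions above, for every $N$, every $k$ and
every ramp there is an interval $(a,b)$ with $b-a\ge8\kappa/L^2$ such that}
\begin{equation}
P(n\ne k)\le\Phi\!\left(-\frac{F-a-\varepsilon}{\sigma}\right)
+\Phi\!\left(-\frac{b-F-\varepsilon}{\sigma}\right)+5\eta
\label{main}
\end{equation}
\emph{for $a+\varepsilon<F<b-\varepsilon$ and every drift with
$|\xi_i|\le\rho\varepsilon$. In case C, the count of regular runs is nondecreasing
in $F$, and two regular runs whose counts differ by two or more have biases at
least $8\kappa/L^2$ apart.}

\medskip
As an example of case B, take $^{40}$Ca$^+$ at $T=0.5$~mK, $\rho=1$, local trap
frequencies up to 50~kHz, and the 173~$\mu$m camera window of Ref.~\cite{Eble}.
Then $\Delta=62$~zN and $\sigma=6.7$~zN. At the center of the plateau and without
drift, the right side of (\ref{main}) is below $10^{-5}+5\eta$.

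\paragraph{Optimality:}
Let $T=0$ and $g=1$, and fix $N$ and $k$. We construct a smooth ramp for which runs
$x$ and $y$, at biases $0$ and $D$, stay in the window and give the counts $k-1$
and $k+1$. This will be possible for every $D>\Delta$ if $m=0$, and for every $D>0$
if $m>0$ and (\ref{noring}) is not imposed.

Start in a harmonic well of curvature $K_0$. The bias shifts the crystal by
$D/K_0$, while its spacings scale as $K_0^{-1/3}$. For large $K_0$ both equilibria
thus lie in the window, with $x_1<y_1<x_2<\dots<x_N<y_N$. Prescribe smooth paths in
the window that are initially constant and keep this order, except for one
transversal crossing of $y_j$ and $x_{j+1}$, where $j=N-k$. Let them end with
$x_{j+1}<z_c<y_j$, which gives the required counts.

Equation (\ref{motion}) now defines $f$ along each path. The two values at the
crossing agree if
\begin{equation}
m(\ddot y_j-\ddot x_{j+1})+\gamma(\dot y_j-\dot x_{j+1})
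=D-\bigl[C_{j+1}(x)-C_j(y)\bigr].
\label{cross}
\end{equation}
In that case $f$ extends smoothly to all $(z,t)$. Near the crossing, take the two
paths as coordinate axes and extend their data as $f_1(u)+f_2(v)-f_1(0)$. A
partition of unity joins this to extensions along the rest of the paths, and to the
harmonic force elsewhere.

For $m=0$, we can satisfy (\ref{cross}) with a positive crossing velocity whenever
its right side is positive. Let the crossing occur at the center of the window,
with all other ions close to its ends. The bracket then approaches
\[
\frac{4\kappa}{L^2}\Bigl\{[j-(N-j-1)]-[(j-1)-(N-j)]\Bigr\}=\Delta ,
\]
so any $D>\Delta$ suffices. Runs at intermediate biases lie between $x$ and $y$ and
are regular. Hence the constant 8 cannot be increased for any $N$ or $k$.

For $m>0$, we can satisfy (\ref{cross}) for any $D$ by choosing the accelerations.
Some restriction on the dynamics, such as A, B or C, is therefore necessary for any
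bound in terms of $L$ alone.

\paragraph{Quartic trap:}
Let the potential be $\beta z^4+\alpha(t)z^2-Fz$, with $\alpha(0)>0$ and $z_c=0$.
Define
\[
H_N=\sum_{l=1}^N\frac1l,\qquad\ell=\left(\frac{\kappa NH_N}{\beta}\right)^{1/5},
\]
and let $|\alpha|\le4\beta\ell^2$ and $|F|\le19\beta\ell^3$. For runs without jumps
in case C, and for all runs with $m=0$ and $T=0$, we can derive the window instead
of assuming it.

Consider a trial configuration with ions at $z_0-\ell\sqrt{j/N}$, $j=1,\dots,N$. In
units of $\kappa N/\ell^2$, the ions $j+l$ and $j-l$ together push ion $j$ to the
right with the force
\[
\frac{(\sqrt{j+l}+\sqrt j)^2-(\sqrt{j-l}+\sqrt j)^2}{l^2}
=\frac2l+\frac{4\sqrt j}{l\,(\sqrt{j+l}+\sqrt{j-l})}\le\frac6l .
\]
If ion $j-l$ is absent, then $l\ge j$ and the force is at most
$(1+\sqrt2)^2/l<6/l$. If ion $j+l$ is absent, the force is not positive. The total
Coulomb force on each trial ion is thus at most
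$6\kappa NH_N/\ell^2=6\beta\ell^3$.

Suppose that the external force is below $-6\beta\ell^3$ for all $z\ge z_0-\ell$.
If a crystal lies componentwise to the left of the trial configuration and touches
it, (\ref{linear}) shows that the net force on the touching ion is negative.
Sliding the trial configuration in from the far right therefore shows that every
equilibrium lies strictly to its left. A run with $m=0$ and $T=0$ cannot touch it
later, since the touching ion would be moving to the left.

In units $\beta=\ell=1$, the external force is at most $F-4z^3+8|z|$. This is below
$-8$ for $z\ge2.25$, so we can take $z_0=3.25$. For $F=-19$ it is at most $-7$ for
$z\ge-1$, so we can take $z_0=0$. Together with the mirror argument, this gives
$L=6.5\,\ell$, and the two ends of the bias range give $n=0$ and $n=N$. Hence
\begin{equation}
\Delta=\frac{8\kappa}{(6.5\,\ell)^2}
>0.18\,\frac{(\kappa^3\beta^2)^{1/5}}{(NH_N)^{2/5}} .
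\label{quartic}
\end{equation}
This has the dependence on $\kappa$ and $\beta$ found for two ions in
Ref.~\cite{Kaufmann}. The prefactor is conservative, but the bound holds for every
$N$ and every bond. The $N-1$ plateaus share a range of $38\beta\ell^3$, so their
mean width is at most $76H_N\kappa/\ell^2$. The dependence of (\ref{quartic}) on
$N$ is therefore optimal up to a factor of order $\ln N$.

\section{Automatic splitting by feedback}\label{feedback}
The controller repeats the ramp, counts the ions, rejoins the crystal in the
initial well and changes one voltage. It uses no knowledge of $f$ or $g$, and it
has no gains to tune. Let $R=F_+-F_-$.

At $T=0$, the simplest rule keeps one bias with $n<k$ and a larger one with $n>k$,
and tries their midpoint until it sees $n=k$. If the runs are regular in case A or
C, the two stored biases are always at least $\Delta$ apart. The controller thus
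succeeds within
\begin{equation}
\lfloor\log_2(R/\Delta)\rfloor+1
\label{runs}
\end{equation}
runs. In the quartic trap $R/\Delta<201\,NH_N$, so 17 runs suffice for any bond of
a crystal of 100 ions.

Outside these cases we lose the bound (\ref{runs}), but at $T=0$ the rule still
terminates for any ramp of finite duration, at any masses and damping. Otherwise
the two stored biases would converge to a common value. The final positions depend
continuously on $F$, so at that value $x_{N-k}\ge z_c\ge x_{N-k+1}$. This is
impossible, because the ions cannot meet.

\paragraph{Learning a ramp for replay:}
For replay without the camera, one should work at the center of the plateau, as in
Refs.~\cite{Bowler,Ruster}. In case A or B, choose a resolution $0<\delta<\Delta/3$
with $p_0=\Phi(-\delta/\sigma)+3\eta<1/2$. Locate $a$ by
$M=\lceil\log_2(R/\delta)\rceil$ bisection steps. At each step, repeat the run an
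odd number $\nu$ of times, and raise the lower end to the midpoint if the majority
gives $n<k$. Otherwise lower the upper end. Locate $b$ in the same way with the
test $n\le k$, and store the mean $F_*$ of the two final midpoints.

At a bias at least $\delta$ from the edge being sought, (\ref{inside}) and
(\ref{outside}) show that one run indicates the wrong side with probability at most
$p_0$. By the Chernoff bound, the majority does so with probability at most
$[4p_0(1-p_0)]^{\nu/2}$. If this never happens, the lower end stays below
$a+\delta$ and the upper end stays above $a-\delta$. The final midpoint is then
within $3\delta/2$ of $a$, and likewise for $b$.

Thus, except with probability $2M[4p_0(1-p_0)]^{\nu/2}$, the $2M\nu$ learning runs
place $F_*$ within $3\delta/2$ of the center. If $3\delta+2\varepsilon<\Delta$,
each replay then satisfies
\begin{equation}
P(n\ne k)\le2\,\Phi\!\left(-\frac{\Delta-3\delta-2\varepsilon}{2\sigma}\right)
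+5\eta .
\end{equation}
In particular, for $T=0$ and $\eta=0$, a total of
$2\lceil\log_2(6R/\Delta)\rceil$ runs yields a ramp that never fails under drifts
with $\varepsilon<\Delta/4$.

\paragraph{Correction of a wrong count:}
Let the crystal rest in any equilibrium $x$ of a static double well, and raise the
bias by at most $\Delta$. Compare the ensuing motion $y(t)$ with the constant run
$x$. The initial inequalities $x_i\le y_i\le x_{i+1}$ now hold directly, so no
convexity of the well is needed. For regular motion in case A at $T=0$, they
persist. Each step therefore moves at most one ion across the barrier, and the same
holds for steps downward. A controller that waits for rest and takes an image
between steps cannot skip the desired count.

\section{Conclusion and Outlook}
We have shown that Coulomb repulsion guarantees a splitting tolerance of
$8\kappa/L^2$, for any number of ions, any bond and any potential within the stated
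regimes, and that the constant is optimal. Together with the bound on thermal
rounding, this gives camera feedback a proved error probability and a learning time
logarithmic in the voltage range. In a quartic trap, the tolerance falls only as
$N^{-2/5}$, up to logarithms.

The guarantees concern the ion count of a classical linear crystal; they do not
bound its motional excitation. The probability $\eta$ of an irregular run is an
input. Doppler cooling is usually too weak to make a crystal overdamped, so slow
laboratory ramps belong to the idealized cases B and C. For weakly damped ions that
ring after a jump, we have proved termination of the search but no plateau width.
Whether every bond of a long crystal in a quartic trap can be opened without a jump
remains open. A positive answer would allow the learned ramps to be replayed on
qubit ions without cooling.

\end{document}
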